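\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcor}[alphtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
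\newtheorem{definition}[theorem]{Definition}

\title{Almost planar groups and accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the $k$-planar conjecture of Georgakopoulos and Papasoglu. It is false: there is a group with a cubic, $1$-planar Cayley graph which is not quasi-isometric to any planar graph. However, it fails only through inaccessibility: a connected, locally finite, quasi-transitive graph is quasi-isometric to a planar graph if and only if it is accessible and $k$-planar for some $k$. In particular, the conjecture holds for all one-ended graphs and all torsion-free groups.
\end{abstract}

\maketitle

\section{Introduction}

Planarity is a very rigid property of groups. A finitely generated group is \emph{virtually planar} if some subgroup of finite index has a planar Cayley graph, or equivalently if it is virtually a free product of free and surface groups. A line of work running from the convergence group theorem \cite{Tuk88,Gab92,CJ94} to a theorem of MacManus \cite{Mac23} shows that every finitely generated group quasi-isometric to a planar graph is of this kind. One would like to know whether this rigidity survives when a few crossings are allowed.

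A graph is \emph{$k$-planar} if it has a drawing in the plane in which no edge crosses more than $k$ others, and \emph{almost planar} if this holds for some $k$. By work of Benjamini and Schramm \cite{BS96}, almost planarity of a connected graph of bounded degree depends only on its quasi-isometry type. Georgakopoulos and Papasoglu \cite[Prob.~9.4]{GP25} asked whether, for symmetric graphs, it produces any new quasi-isometry types; see also \cite[Conj.~6.1]{EG24}.

\begin{conjecture}[The $k$-planar conjecture]\label{conj}
Every almost planar, connected, locally finite, quasi-transitive graph is quasi-isometric to a planar graph.
\end{conjecture}

Mackay, MacManus and Spriano \cite[Thm.~A]{MMS26} proved this for coarsely simply connected graphs, and hence for finitely presented groups. They identified two remaining cases: general one-ended graphs, and inaccessible graphs. We resolve both, and the answers go in opposite directions. Firstly, the conjecture is false, already for the smallest possible degree and the smallest possible $k$.

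\begin{alphtheorem}\label{thm:counter}
There is a two-generator group with a cubic, $1$-planar Cayley graph which is not quasi-isometric to any planar graph.
\end{alphtheorem}

Secondly, we determine exactly where the conjecture is true. Following Thomassen and Woess \cite{TW93}, call a graph \emph{accessible} if there is an $n$ such that any two of its ends can be separated by deleting at most $n$ vertices.

\begin{alphtheorem}\label{thm:accessible}
A connected, locally finite, quasi-transitive graph is quasi-isometric to a planar graph if and only if it is almost planar and accessible.
\end{alphtheorem}

Coarsely simply connected graphs in this class are accessible \cite{Dun85,Ham18}, so Theorem~\ref{thm:accessible} contains the main theorem of \cite{MMS26}. It also shows that the group of Theorem~\ref{thm:counter} is inaccessible, which answers \cite[Question~1.4]{MMS26}. For groups, the dividing line can be described algebraically.

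\begin{alphcor}\label{cor:groups}
An almost planar finitely generated group is virtually planar if and only if its finite subgroups have bounded order.
\end{alphcor}

The substance of Theorem~\ref{thm:accessible} lies in the one-ended case.

\begin{alphtheorem}\label{thm:one-ended}
Every one-ended, almost planar, connected, locally finite, quasi-transitive graph is quasi-isometric to the Euclidean plane or to the hyperbolic plane.
\end{alphtheorem}

Our examples also have unusual separation profiles, in the sense of \cite{BST12}.

\begin{alphtheorem}\label{thm:sep}
Let $\phi\colon\N\to\N$ be unbounded and non-decreasing. The Cayley graph $\Gamma$ in Theorem~\ref{thm:counter} can be chosen so that $\sep_\Gamma$ is unbounded and $\sep_\Gamma(s)\leq\phi(s)$ for all large $s$. Moreover, there is a finitely generated group which is not hyperbolic and has separation profile $\simeq\log s$.
\end{alphtheorem}

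The last statement answers \cite[Question~1.3]{MMS26}. By a diagonal argument, the first shows that the counterexamples fall into uncountably many quasi-isometry classes.

\subsection{Earlier work}

Apart from the coarsely simply connected case, Conjecture~\ref{conj} was known for amenable graphs, through harmonic functions of finite energy \cite{BS96,MS95}. Asymptotic dimension, separation profiles and Poincar\'e profiles dispose of many further examples; there is a survey in \cite[\S1.1]{MMS26}. For a general one-ended graph, the best result was \cite[Thm.~D]{MMS26}, which gives either a quasi-isometry to $\R^2$ or a regular map to $\bbH^2$. Our proof of Theorem~\ref{thm:one-ended} starts from this.

More recently, MacManus \cite{Mac26} showed that Conjecture~\ref{conj} is equivalent to a conjecture in which almost planarity is replaced by the existence of a regular map to a bounded-degree graph with no infinite clique minor. Theorem~\ref{thm:counter} disproves that conjecture as well, while Theorem~\ref{thm:accessible} and \cite[Thm.~D]{Mac26} together prove it for accessible graphs.

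Inaccessible groups were first constructed by Dunwoody \cite{Dun93}, and our groups are built by his method of folds and vertex morphisms \cite{Dun98}. What is new is the choice of the sequence and the drawing. Limits of virtually free groups were used by Hume and Mackay \cite[Thm.~1.4]{HM20} to make an unbounded separation profile small along a subsequence; in Theorem~\ref{thm:sep} it is small at every large scale.

\subsection{Outline of the proofs}

For Theorem~\ref{thm:counter} we iterate an operation on $4$-regular graphs, a variant of the replacement product. Glue copies of a graph $H$ at vertices in a tree-like pattern, replace each vertex by a long cycle, and contract the old edges. We isolate a property, \emph{flexibility}, which says that several copies of a graph can be drawn together however we prescribe the drawing near their roots. The operation preserves flexibility, with a loss in the parameter: the long cycles absorb the prescribed crossings, and the many new crossings this creates are handed on to the copies of $H$. Trees are flexible for every value of the parameter. So, with rapidly growing cycle lengths, the operation can be iterated arbitrarily often, and we pass to a limit.

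For Theorem~\ref{thm:one-ended} we are given a regular map $\Gamma\to\bbH^2$. As in \cite{MMS26}, we exploit the compactness of the space of such maps. Instead of choosing an extremal map, we choose two random maps $f,f'$ which are jointly stationary along a bi-infinite random walk. Under each map the walk has two limit points, and the geodesic between them pulls back to a cut of linear growth in $\Gamma$. A mass-transport count, in the spirit of Burton and Keane \cite{BK89}, combines with one-endedness to show that the two cuts agree at infinity. It follows that the circular order which $f$ induces on random rays does not depend on $f$. Thus $\Aut(\Gamma)$ acts on a circle, and the convergence group theorem applies.

\subsection{Questions}

The drawings which we construct have accumulation points of vertices, and give no information about maps to $\bbH^2$. We do not know the answer to the following.

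\begin{question}
Is every connected, locally finite, quasi-transitive graph with a regular map to $\bbH^2$ accessible?
\end{question}

\section{Preliminaries}

\subsection{Conventions}

Let $\Gamma$ be a connected graph of bounded degree. A map $f\colon V(\Gamma)\to\bbH^2$ is \emph{$\kappa$-regular} if adjacent vertices have images at distance at most $\kappa$, and the preimage of each open unit ball has at most $\kappa$ elements. It is \emph{regular} if this holds for some $\kappa$. The graph $\Gamma$ is \emph{non-amenable} if its Cheeger constant is positive.

The \emph{separation profile} $\sep_\Gamma(s)$ is the least $c$ such that every subgraph $F$ with at most $s$ vertices can be split into components of size at most $|F|/2$ by deleting at most $c$ vertices. It always suffices to delete $\tw(F)+1$ vertices, where $\tw$ denotes treewidth.

\subsection{Accessibility and planarity}

We use the following results as black boxes.

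\begin{theorem}[{\cite[\S7]{TW93}, \cite{HLMR22}; see \cite[\S2]{Mac26} for this formulation}]\label{thm:decomp}
An accessible, connected, locally finite, quasi-transitive graph $\Gamma$ has an $\Aut(\Gamma)$-invariant tree-decomposition, with bounded adhesion and finite quotient, whose parts are connected and quasi-transitive and have at most one end.
\end{theorem}

\begin{theorem}[{\cite[Thm.~A, Cors.~C and~D]{Mac23}}]\label{thm:mac}
Let $\Gamma$ be a connected, locally finite, quasi-transitive graph.
\begin{enumerate}
\item If $\Gamma$ is quasi-isometric to a planar graph, then it is accessible.
\item If $\Gamma$ has a decomposition as in Theorem~\ref{thm:decomp} in which every infinite part is quasi-isometric to a complete Riemannian plane, then $\Gamma$ is quasi-isometric to a planar graph.
\item A finitely generated group is quasi-isometric to a planar graph if and only if it is virtually planar, if and only if it is virtually a free product of free and surface groups.
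\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:mms}
Let $\Gamma$ be a one-ended, almost planar, connected, locally finite, quasi-transitive graph which is not quasi-isometric to $\R^2$. Then $\Gamma$ is non-amenable and has a regular map to $\bbH^2$.
\end{theorem}

The regular map is given by \cite[Thm.~D]{MMS26}. As observed in \cite[\S1.1]{MMS26}, if $\Gamma$ were amenable then it would be recurrent by \cite{BS96} and \cite[Thm.~5.2]{MS95}, and so quasi-isometric to $\R^2$ by \cite[Thm.~5.13]{Woe00}.

\subsection{Convergence groups}

A group of homeomorphisms of the circle is a \emph{convergence group} if every sequence of distinct elements has a subsequence which converges to a constant, locally uniformly on the complement of one point.

\begin{theorem}[\cite{Tuk88,Gab92,CJ94}]\label{thm:conv}
An orientation-preserving convergence group on the circle is conjugate to a Fuchsian group.
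\end{theorem}

A finitely generated Fuchsian group is cocompact or virtually free. So a finitely generated, one-ended convergence group on the circle is quasi-isometric to $\bbH^2$.

\section{Proof of Theorems~\ref{thm:counter} and~\ref{thm:sep}}

In this section graphs may have loops and multiple edges. A \emph{dart} is one of the two ends of an edge.

\subsection{Layouts and flexibility}

A \emph{plane structure} on a locally finite graph is a cyclic order of the darts at each vertex, such that every finite subgraph has an embedding in the oriented sphere which induces these orders.

\begin{definition}[Layout]
A \emph{layout} of a graph consists of a partition of its vertices into \emph{classes}, each joined to its complement by finitely many edges, and a plane structure on the quotient graph. The quotient is formed by collapsing each class to a vertex and deleting the edges inside classes.
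\end{definition}

Classes need not be finite or connected. We picture a class $U$ as a disc which the edges enter in a given cyclic order. To \emph{refine} $U$ is to partition it further and lay out the new classes inside this disc. Formally, we glue in a layout in which the complement of $U$ is one class, carrying the opposite cyclic order. A plane structure is tested on finite subgraphs, so we may refine infinitely many classes at once. For the same reason, a sequence of refinements has a limiting layout, provided that each vertex eventually lies in a class which is never refined again.

\begin{definition}[Flexible]
A connected graph $H$ is \emph{$m$-flexible} if the following holds. Let $Y$ be a finite disjoint union of copies of $H$, and let $S$ be a set of at most $m$ vertices which induces a non-empty connected subgraph in each copy. Then, for every cyclic order of the edges leaving $S$, there is a layout of $Y$ in which $S$ is a class with this cyclic order and every other class has at most five vertices.
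\end{definition}

A locally finite tree is $m$-flexible for all $m$, since collapsing $S$ turns $Y$ into a tree.

\subsection{Ring graphs}

\begin{definition}[Ring graph]
Let $H$ be a connected $4$-regular graph and $n$ a multiple of $4$. Let $X$ be a cubic graph whose edges are divided into a perfect matching, the \emph{rungs}, and disjoint $n$-cycles, the \emph{rings}. Write $\widehat X$ for the graph obtained by contracting each ring to a vertex, and $\overline X$ for the $4$-regular graph obtained by contracting each rung. We call $X$ an \emph{$n$-ring graph over $H$} if $\widehat X$ is an edge-disjoint union of copies of $H$, the \emph{blocks}, such that:
\begin{enumerate}
\item the bipartite incidence graph of rings and blocks is a tree;
\item if a ring $Q$ is a vertex of a block $B$, then the four rungs of $B$ at $Q$ meet $Q$ in four equally spaced vertices.
\end{enumerate}
\end{definition}

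\begin{lemma}\label{lem:girth}
If $H$ has girth at least $n$, then so do $\widehat X$ and $\overline X$.
\end{lemma}

\begin{proof}
Every cycle of $\widehat X$ lies in a block. A cycle of $\overline X$ lifts to a cycle of $X$ with the same ring edges. If this is not a ring, then its rungs form a closed trail in $\widehat X$, so there are at least $n$ of them. Each is followed by a ring edge.
\end{proof}

The next proposition is the heart of the construction. Put $b(m)=4m\cdot 6^{2m}$.

\begin{proposition}\label{prop:flex}
Let $m\geq10$ and $n\geq16\,b(m)$. Let $X$ be an $n$-ring graph over $H$, where $H$ has girth at least $n$ and is $b(m)n$-flexible. Then $\overline X$ is $m$-flexible, and every finite subgraph of $X$ can be drawn in the plane with at most one crossing on each edge.
\end{proposition}

\begin{proof}
Write $b=b(m)$, and identify each rung with its pair of endpoints. Let $\cX$ be a finite disjoint union of copies of $X$. Let $S$ be a union of at most $m$ rungs which induces a non-empty connected subgraph in each copy, and fix a cyclic order of the edges leaving $S$. We start from the layout whose two classes are $S$ and its complement.

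Call a union of at most five rungs a \emph{tile}. Given a block $B$ and a ring $Q$ of $B$, the \emph{branch} $U(Q,B)$ is the union of the rungs of all blocks which $Q$ separates from $B$ in the incidence tree. It contains all but four vertices of $Q$, and the edges leaving it are the eight edges of $Q$ at those four vertices. Call a class \emph{pending} if it is the complement of $S$, or a union of at most five branches no two of which meet a common ring.

\begin{claim}\label{claim:refine}
A pending class $U$, with any cyclic order, can be refined into tiles and pending classes so that every vertex of $U$ with a neighbour outside $U$ lies in a tile.
\end{claim}

\begin{proof}
Let $\widehat U\subset\widehat\cX$ be the subgraph formed by the rungs in $U$. A \emph{root} is a ring which meets both $U$ and its complement. We have the following.
\begin{itemize}
\item[(a)] The roots meet $U$ in $r\leq2m$ paths, called \emph{arcs}, each with at least $n/4-1$ vertices. The edges entering $U$ are the $2r$ ring edges at the ends of the arcs.
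\item[(b)] The balls of radius $r+1$ about the roots in $\widehat U$ are pairwise disjoint and induce trees.
\end{itemize}
For a union of branches this is immediate from Lemma~\ref{lem:girth}, since there are at most $20$ arcs. Suppose that $U$ is the complement of $S$. In each component of $\widehat\cX$, the rungs of $S$ form a connected graph with fewer than $n$ edges, and thus a tree. Since $S$ is connected in each copy of $X$, it meets each of the at most $2m$ roots in a single path, and (a) follows. A path in $\widehat U$ between distinct roots can be closed up through $S$, so it has length at least $n-m>2r+2$. This gives (b).

We draw $U$ from the boundary of its disc inwards. The \emph{frontier} is the cyclic sequence of edges which enter the part not yet drawn. To \emph{advance} a ring edge $e$ of the frontier is to draw its undrawn endpoint $v$ and the rung $vv'$. This replaces $e$ by the next edge $e^+$ of its ring, together with the two ring edges at $v'$. The last two are consecutive, and can be put on either side of $e^+$.

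A \emph{pair} consists of two consecutive frontier edges which lead to the two ends of an undrawn path in a ring. The frontier will be divided into \emph{items}, each a single ring edge or a pair. Initially there are $2r$ single edges. Below, $p$ stands for any newly created pair.

\smallskip\noindent\emph{Step 1: passing an item.}
A single edge $d$ passes an adjacent single edge $e$ as follows. We cross the two edges and then advance both:
\[
(d,e)\to(e,d)\to(p,e^+,p,d^+).
\]
It passes an adjacent pair $(e_1,e_2)$ in four stages:
\begin{align*}
(d,e_1,e_2)&\to(e_1,d,e_2)\to(p,e_1^+,s,d^+,e_2)\\
&\to(p,s,e_1^+,e_2,d^+)\to(p,p,p,e_1^{++},e_2^+,p,p,d^{++}).
\end{align*}
First $d$ crosses $e_1$. Next we advance $e_1$ and draw the endpoint of $d$, whose rung is $s$. Then $s$ crosses $e_1^+$, and $d^+$ crosses $e_2$. Finally we draw the far endpoint of $s$ and advance $e_1^+$, $e_2$ and $d^+$. Note that $(e_1^{++},e_2^+)$ is again a pair.

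The vertices drawn in one such move form two or five rungs. We make them a single class, which is a tile, and the crossings take place inside its disc. Within a move, no edge is crossed twice and no edge of the resulting frontier is crossed.

\smallskip\noindent\emph{Step 2: pairing the ends of the arcs.}
We perform one round for each arc. In that round, the single edge at one end of the arc passes item after item, in a fixed direction, until it is adjacent to the single edge at the other end. From then on these two edges form a pair.

New pairs are always left behind the moving edge. So each item is passed at most once in a round, and the number of items is multiplied by at most $6$. Thus there are never more than $2r\cdot6^r\leq b$ items. A round advances edges only on rings which carried an item when it began. Hence after $i$ rounds every item lies on a ring within distance $i$ of a root, and by (b) every new pair lies on a ring not met before. An arc loses at most $2b$ vertices in its own round, and any undrawn path loses at most three vertices in any other round. As $2b+3r<n/4-1$, no path is used up.

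\smallskip\noindent\emph{Step 3: closing the rings.}
Every item is now a pair. Let $\cR$ be the set of rings carrying these pairs. It contains the roots, and $|\cR|\leq b$. For each of these pairs $(e_1,e_2)$, advance $e_1$ repeatedly, putting new pairs on the side away from $e_2$, until the last vertex of the path is drawn and joined to $e_2$. This needs no crossings, and we make each rung drawn here a tile by itself.

All vertices of $U$ on rings of $\cR$ now lie in tiles. By (b), the frontier consists of one pair for each rung of $U$ which joins a ring in $\cR$ to a ring outside $\cR$.

\smallskip\noindent\emph{Step 4: drawing the blocks.}
Let $Y$ be the abstract disjoint union of those blocks which contain both a ring of $\cR$ and a rung of $U$. Let $S'$ be the set of vertices of $Y$ which are rings of $\cR$, so $|S'|\leq bn/4$. The set $\cR$ spans a connected subgraph in each component of $\widehat\cX$ if $U$ is the complement of $S$, and in each component of $\widehat U$ otherwise. A path between two vertices of a block stays in that block, so $S'$ is connected in each component of $Y$.

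The edges of $Y$ leaving $S'$ correspond to the pairs in the frontier. Since the incidence graph is a tree, the undrawn part of $U$ is the disjoint union of the rungs of $Y-S'$ and the branches $U(Q,B)$, where $B$ is a block of $Y$ and $Q\notin\cR$ is a ring of $B$. No two of these branches meet a common ring.

By flexibility of $H$, we can lay out $Y-S'$ inside the remaining disc, with classes of size at most five and with the edges from $S'$ entering in the order of the frontier. Restore the edges inside these classes as small loops, and replace every edge by two parallel strands. On each edge of $Y-S'$, place the corresponding rung at the midpoint as a tile by itself; the two strands on either side are the ring edges at its two endpoints. The two strands of an edge from $S'$ are the corresponding pair of the frontier. Finally, replace each class of $Y-S'$ by the union of the corresponding branches, which is a pending class. This is the required refinement.
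\end{proof}

Apply Claim~\ref{claim:refine} to all pending classes, and repeat. After $i$ repetitions, every vertex outside $S$ within distance $i$ of $S$ lies in a tile. In the limit we obtain a layout of $\cX$ in which all classes other than $S$ are tiles. Contracting the rungs shows that $\overline X$ is $m$-flexible.

For the second statement, take $\cX=X$ and let $S$ be one rung, with a cyclic order in which it can be drawn without crossings. Every class then comes with a drawing inside its disc, in which each edge is crossed at most once. An edge joining two classes can be crossed only in the class which was created later. Given a finite subgraph of $X$, embed the corresponding finite part of the quotient and insert these drawings.
\end{proof}

\subsection{A tower of groups}

We define finite groups $C_j$, $R_j$, $M_j$ and multiples $n_j$ of $4$, for $j\geq0$. The group $C_j$ will be a subgroup of both $R_j$ and $M_j$, with $[R_j:C_j]=2$. The group $M_j$ will act vertex-transitively on the cycle with vertex set $\Z/n_j$, and $C_j$ will be the stabiliser of $0$.

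Start with $C_0=1$ and $R_0=\langle a\rangle\cong\Z/2$, and let $M_0=\langle t\rangle\cong\Z/n_0$, with $t$ rotating the cycle by one step. Given level $j$, let $C_{j+1}<R_{j+1}\leq M_j$ be the stabilisers of the sets
\[
\{0,n_j/2\}\quad\text{and}\quad\{0,n_j/4,n_j/2,3n_j/4\}.
\]
They contain $C_j$ with index $2$ and $4$ respectively. The group
\[
E_{j+1}=R_j*_{C_j}C_{j+1}
\]
acts on a bi-infinite path, transitively on darts. The stabilisers of a dart, of its vertex and of its edge are $C_j$, $C_{j+1}$ and $R_j$. Being two-ended, $E_{j+1}$ has an infinite cyclic normal subgroup, which acts by translations. Passing to a subgroup, we can make its translation length $n_{j+1}$ an arbitrarily large multiple of $4$. Let $M_{j+1}$ be the quotient. It acts on the quotient cycle, transitively on darts and with the same stabilisers.

We make these choices so that
\begin{equation}\label{eq:parameters}
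m_0=10,\qquad n_j\geq16\,b(m_j),\qquad m_{j+1}=b(m_j)\,n_j.
\end{equation}
In particular the $n_j$ increase.

Now fix $N\geq1$, and define
\[
G_N=R_{N-1}*_{C_{N-1}}R_N,\qquad G_j=M_j*_{R_{j+1}}G_{j+1}\quad(0\leq j<N).
\]
By downward induction, for $j\geq1$ the group $G_j$ contains $R_{j-1}$ and $R_j$, with their copies of $C_{j-1}$ identified, and is generated by them. Indeed, for $j<N$ we have $M_j=\langle R_{j-1},C_j\rangle$ and $G_{j+1}=\langle R_j,R_{j+1}\rangle$, where $C_j\leq R_j$ and $R_{j+1}\leq M_j$. Likewise $G_0=\langle t,a\rangle$. We write $G^{(N)}$ for $G_0$.

For $1\leq j\leq N$, let $H_j$ be the graph with darts $G_j/C_{j-1}$, vertices $G_j/R_j$ and edges $G_j/R_{j-1}$, where incidence is inclusion. It is connected and $4$-regular, and $H_N$ is a tree. For $0\leq j<N$, let $X_j$ be the graph on $G_j/C_j$ whose rings are the translates of the cycle $M_j/C_j$ and whose rungs are the translates of $R_j/C_j$. Then $X_0$ is the Cayley graph of $G^{(N)}$ with respect to $\{t,a\}$.

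\begin{lemma}\label{lem:tower}
The graph $X_j$ is an $n_j$-ring graph over $H_{j+1}$. If $j\geq1$, then $\overline{X_j}=H_j$.
\end{lemma}

\begin{proof}
The graph $\widehat{X_j}$ has darts $G_j/C_j$, vertices $G_j/M_j$ and edges $G_j/R_j$. The darts contained in one left coset of $G_{j+1}$ span a subgraph, which is a copy of $H_{j+1}$ because $M_j\cap G_{j+1}=R_{j+1}$. These subgraphs are the blocks. A ring $gM_j$ belongs to a block $g'G_{j+1}$ exactly when the two cosets meet, so the incidence graph is the Bass--Serre tree of $G_j$. When the cosets meet, they do so in a coset of $R_{j+1}$, that is, in four equally spaced vertices.

If $j\geq1$, the ring edges of $X_j$ correspond to $G_j/R_{j-1}$ and their darts to $G_j/C_{j-1}$. Hence contracting the rungs gives $H_j$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $N$. The tree $H_N$ is $m_N$-flexible. By \eqref{eq:parameters}, Lemmas~\ref{lem:girth} and~\ref{lem:tower}, Proposition~\ref{prop:flex} and downward induction, each $H_j$ has girth at least $n_j$ and is $m_j$-flexible. One more application of Proposition~\ref{prop:flex} shows that every finite subgraph of the Cayley graph of $G^{(N)}$ has a drawing with at most one crossing on each edge.

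The quotient map $E_N\to M_N$ induces an epimorphism
\[
R_{N-1}*_{C_{N-1}}R_N=E_N*_{C_N}R_N\longrightarrow M_N*_{C_N}R_N=M_N*_{R_{N+1}}\big(R_N*_{C_N}R_{N+1}\big),
\]
which is the identity on $R_{N-1}$ and $R_N$ and is not injective. It therefore induces a non-injective epimorphism $G^{(N)}\to G^{(N+1)}$ fixing $t$ and $a$. Let $G$ be the direct limit, and $\Gamma$ its Cayley graph with respect to $\{t,a\}$. The kernel of $G^{(1)}\to G$ is a strictly increasing union of normal subgroups, so $G$ is not finitely presented. By Theorem~\ref{thm:mac}(3), $\Gamma$ is not quasi-isometric to a planar graph.

Every ball in $\Gamma$ is isomorphic to a ball in the Cayley graph of $G^{(N)}$ for all large $N$. So $\Gamma$ is cubic, and the ball of radius $i$ about the identity has a drawing with at most one crossing on each edge. Pass to a subsequence of these drawings along which any two given edges eventually always cross or eventually never cross. Subdivide every edge of $\Gamma$, and identify the midpoints of two edges if they eventually always cross. Each edge is involved in at most one identification. All finite subgraphs of the resulting countable graph are planar, so it is planar \cite{DS54}. An embedding of it gives a $1$-planar drawing of $\Gamma$.
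\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
In addition to \eqref{eq:parameters}, we require that $\phi(n_j)\geq3\cdot4^{j+1}$ for all $j$. Suppose that $n_{L-1}\leq s<n_L$, and take any $N\geq L$. Let $w_j$ be the largest value of $\tw+1$ on a finite subgraph of $H_j$ with at most $s$ edges. The girth bound gives $w_L\leq2$.

Let $F\subset X_j$ be a finite subgraph with at most $s$ rungs. Add to $F$ all the rings it meets, and make each equally spaced quadruple on these rings into a clique. The result is glued together along these cliques, in a tree-like pattern, from pieces of two kinds. A piece of the first kind is a ring with its cliques; it has a tree-decomposition in which each bag consists of three quadruples. A piece of the second kind comes from a subgraph of $H_{j+1}$ with at most $s$ edges, by replacing each vertex with a $4$-clique. Hence
\[
\tw(F)+1\leq\max\{12,4w_{j+1}\}.
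\]
A subgraph of $H_j$ with at most $s$ edges is either a forest or has the same treewidth as its $2$-core. The $2$-core has at most $s$ vertices, so it is a minor of such an $F$. Thus $w_j\leq3\cdot4^{L-j}$ for $1\leq j\leq L$, and every subgraph of $X_0$ with at most $s$ vertices satisfies $\tw+1\leq3\cdot4^L$. As this holds for all $N\geq L$, we get $\sep_\Gamma(s)\leq3\cdot4^L\leq\phi(s)$.

A finitely generated group with bounded separation profile is virtually free \cite[Thm.~1.2]{HM20}. Since $G$ is not finitely presented, $\sep_\Gamma$ is unbounded.

Finally, take $\phi(s)=O(\log s)$, and let $\Pi$ be the fundamental group of a closed hyperbolic surface. Then $\sep_\Pi(s)\simeq\log s$ by \cite{BST12}, and the profile of a free product is the maximum of the profiles of its factors \cite[Thm.~1.3]{Hum26}. So $G*\Pi$ has logarithmic profile. It retracts onto $G$, so it is not finitely presented, and hence not hyperbolic.
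\end{proof}

\section{Proof of Theorems~\ref{thm:accessible} and~\ref{thm:one-ended}}

This section is independent of the previous one. Most of it is spent proving the following.

\begin{theorem}\label{thm:upgrade}
Let $\Gamma$ be a one-ended, non-amenable, connected, locally finite, vertex-transitive graph. If $\Gamma$ has a regular map to $\bbH^2$, then it is quasi-isometric to $\bbH^2$.
\end{theorem}

Fix such a graph $\Gamma$ and a vertex $o$. From now on $G$ denotes the locally compact group $\Aut(\Gamma)$, and $K$ the stabiliser of $o$, which is compact and open. Fix $\kappa$ such that a $\kappa$-regular map exists. Let $\cM$ be the space of $\kappa$-regular maps $V(\Gamma)\to\bbH^2$ modulo isometries of $\bbH^2$, with the topology of pointwise convergence. It is compact and metrisable, and $G$ acts on it continuously by precomposition. We do not distinguish a map from its class in $\cM$. The letter $C$ denotes constants depending only on $\Gamma$ and $\kappa$.

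\subsection{Random walks}

The set $A=\{g\in G:\dist(o,go)\leq1\}$ is compact, open and symmetric, and it generates $G$. Let $\mu_0$ be the restriction of left Haar measure to $A$, normalised to have mass one. We distinguish two cases.
\begin{itemize}
\item \emph{The amenable case.} If $G$ is amenable, put $\mu=\mu_0$.
\item \emph{The symmetric case.} Otherwise, let $\mu$ be the average of $\mu_0$ and its image under inversion.
\end{itemize}
The first case has to be considered because $G$ need not be unimodular.

In both cases $\mu$ is invariant under $K$ on the left and on the right. So if $h_1,h_2,\ldots$ are independent with law $\mu$, then $(h_1\cdots h_no)$ is a Markov chain whose transition probabilities $p(x,y)$ are $G$-invariant, and positive exactly when $\dist(x,y)\leq1$. We call its trajectories $\zeta=(\zeta_n)_{n\geq0}$ \emph{walks}, and write $\bbP_x$ for the law of the walk from $x$. There is $\rho\in(0,1)$ such that
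\begin{equation}\label{eq:heat}
\bbP_x(\zeta_n=y)\leq\rho^n\quad\text{for all }x,y,n.
\end{equation}
In the amenable case the chain is a lazy simple random walk, and \eqref{eq:heat} follows from the non-amenability of $\Gamma$ \cite[\S10]{Woe00}. In the symmetric case, non-amenability of $G$ implies that convolution by $\mu$ has norm less than one on $L^2(G)$ \cite{BC74}. The same then holds on the subrepresentation $\ell^2(G/K)$, which gives \eqref{eq:heat}.

If an event $E$ is unaffected by deleting the first step of the walk, then $\bbP_x(E)=\sum_yp(x,y)\bbP_y(E)$. So whether $E$ is null does not depend on $x$, and $G$ preserves such null events. The same applies to tuples of independent walks. The phrase `almost every walk' will only refer to events of this kind.

\begin{lemma}\label{lem:boundary}
Let $f$ be $\kappa$-regular. For almost every walk $\zeta$, the sequence $f(\zeta_n)$ converges to a point $\xi_f(\zeta)\in\partial\bbH^2$. The law $m_x$ of this point under $\bbP_x$ has no atoms. If $f(y_i)\to\xi\in\partial\bbH^2$, then $m_{y_i}\to\delta_\xi$ weakly.
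\end{lemma}

\begin{proof}
The preimage of a ball of radius $r$ has at most $Ce^r$ elements. Putting $c=\frac12\log(1/\rho)$, we deduce from \eqref{eq:heat} that
\begin{equation}\label{eq:escape}
\bbP_x\big(\dist(f(\zeta_n),z)\leq cn\big)\leq Ce^{-cn}\quad\text{for all }z\in\bbH^2.
\end{equation}
Work in the disc model. A step of the walk at hyperbolic distance $r$ from the origin has Euclidean length $O(e^{-r})$. By the Borel--Cantelli lemma, almost surely the limit exists and $|f(\zeta_n)-\xi_f(\zeta)|=O(e^{-cn})$.

Let $r=\dist(0,f(x))$. The walk from $x$ stays at distance at least $r/2$ from the origin while $n\leq r/(2\kappa)$. By \eqref{eq:escape}, with probability tending to one as $r\to\infty$, it is at distance at least $cn$ at all later times $n$. On this event its total Euclidean length tends to zero as $r\to\infty$. This proves the last statement.

Finally, let $\gamma$ be the geodesic ray from $f(x)$ to a given $\xi\in\partial\bbH^2$. For fixed $D$, the preimage of the $D$-neighbourhood of $\gamma$ contains $O(n)$ vertices of $B(x,n)$. By \eqref{eq:heat} and Borel--Cantelli, $\dist(f(\zeta_n),\gamma)\to\infty$ almost surely. The nearest-point projection of $f(\zeta_n)$ to $\gamma$ then takes steps of length $o(1)$, so it lies at distance $o(n)$ from $f(x)$. On the other hand, if $|f(\zeta_n)-\xi|=O(e^{-cn})$ then this distance is at least $cn-O(1)$. Hence $m_x(\{\xi\})=0$.
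\end{proof}

\subsection{A stationary pair of maps}

As $\cM$ is compact, it carries a stationary probability measure $\nu$. This means that if $f$ and $h$ are independent with laws $\nu$ and $\mu$, then $f\circ h$ has law $\nu$. In the amenable case we take $\nu$ to be $G$-invariant.

Let $(h_n)_{n\in\Z}$ be independent with law $\mu$. Define $g_n$ by $g_0=1$ and $g_n=g_{n-1}h_n$, and put $x_n=g_no$. We call $x^+=(x_n)_{n\geq0}$ the \emph{future} and $x^-=(x_{-n})_{n\geq0}$ the \emph{past}.

\begin{lemma}\label{lem:process}
The sequence $(h_n)$ can be coupled with two random maps $f,f'\in\cM$, each with law $\nu$, so that the following hold.
\begin{enumerate}
\item The joint law is invariant under $\theta\colon(f,f',(h_n))\mapsto(f\circ h_1,f'\circ h_1,(h_{n+1}))$.
\item In the amenable case, $f$, $f'$ and $(h_n)$ are independent. In the symmetric case, $(f,x^-)$ and $(f',x^+)$ are independent and have the same law.
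\end{enumerate}
\end{lemma}

\begin{proof}
In the amenable case take the independent coupling. In the symmetric case, start the Markov chain $f_n=f_{n-1}\circ h_n$ with law $\nu$. Extend the stationary process $(f_n,h_n)$ to all $n\in\Z$, and put $f=f_0$. Then $(h_n)_{n\geq1}$ is independent of $(f,(h_n)_{n\leq0})$. Obtain $f'$ by applying the same construction to the reversed sequence $(h_{1-n}^{-1})$, which has the same law as $(h_n)$. Take $f$ and $f'$ conditionally independent given $(h_n)$; this coupling is $\theta$-invariant. The conditional law of $f$ depends only on $(h_n)_{n\leq0}$, and that of $f'$ only on $(h_n)_{n\geq1}$. This gives (2).
\end{proof}

We will use two consequences repeatedly. In both cases, $x^+$ is independent of $(f,x^-)$. Also, the law of $(f,f',(x_n))$ is unchanged when we exchange $f$ with $f'$, provided that in the symmetric case we also reverse time. We refer to this as \emph{symmetry}.

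\begin{lemma}
Almost surely, $f(x_n)$ converges to distinct points $\xi_\pm\in\partial\bbH^2$ as $n\to\pm\infty$. Likewise, $f'(x_n)$ converges to distinct points $\xi'_\pm$.
\end{lemma}

\begin{proof}
By $\theta$-invariance, $\dist(f(o),f(x_{-n}))$ has the same law as $\dist(f(o),f(x_n))$. So \eqref{eq:escape} gives convergence in both directions. Conditional on $(f,x^-)$, the point $\xi_-$ is fixed and the law of $\xi_+$ has no atoms. The statement for $f'$ follows by symmetry.
\end{proof}

Let $\ell$ be the geodesic joining $\xi_-$ to $\xi_+$, and $\ell'$ the geodesic joining $\xi'_-$ to $\xi'_+$. Put
\[
Z=\{v:\dist(f(v),\ell)\leq\kappa\},\qquad Z'=\{v:\dist(f'(v),\ell')\leq\kappa\}.
\]
By regularity, each of these sets has at most $Cr$ vertices in any ball of $\Gamma$ of radius $r\geq1$.

Call a random function $\tau\colon V(\Gamma)\to\Z$ \emph{equivariant} if applying $\theta$ replaces it by $v\mapsto\tau(h_1v)-1$. The following count is the main tool in the proof.

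\begin{lemma}\label{lem:count}
If $\tau$ is equivariant, then almost surely every level set of $\tau$ meets $Z\cup Z'$ in a finite set.
\end{lemma}

\begin{proof}
Fix $r\geq1$, and let $N_i$ be the number of vertices $v\in(Z\cup Z')\cap B(x_i,r)$ with $\tau(v)=i$. By $\theta$-invariance, all $N_i$ have the same law. They count disjoint sets, so
\[
N_1+\cdots+N_n\leq|(Z\cup Z')\cap B(o,n+r)|\leq C(n+r).
\]
Taking expectations and letting $n\to\infty$ gives $\mathbb{E}N_i\leq C$. Now let $r\to\infty$.
\end{proof}

\subsection{Comparing the two cuts}

In this subsection we use the upper half-plane model for the target of $f$, with $\xi_-=\infty$ and $\xi_+=0$. This fixes $f$ up to dilation and reflection. For $z\neq0$ in the closed half-plane, put
\[
T(z)=\min\{n\in\Z:|f(x_n)|\leq|z|\}.
\]
This is a non-increasing function of $|z|$, which tends to $+\infty$ as $z\to0$ and to $-\infty$ as $z\to\infty$. The function $T\circ f$ is equivariant. So Lemma~\ref{lem:count} shows that, almost surely,
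\begin{equation}\label{eq:annulus}
\{v\in Z':r_1\leq|f(v)|\leq r_2\}\text{ is finite for all }0<r_1<r_2<\infty.
\end{equation}

We next show that no separate sheet of $\Gamma$ passes over the endpoint of a typical walk.

\begin{definition}[Absorbing]
A walk $\zeta$ with $\xi_f(\zeta)=\eta\in\R$ is \emph{absorbing} if the following holds. Let $U\subset\Gamma$ be a connected subgraph on which $|f|$ is bounded. Suppose that infinitely many vertices of $U$ are mapped within hyperbolic distance $\kappa$ of the vertical line over $\eta$. Then, for every $\varepsilon>0$, the subgraph induced on $\{v:|f(v)-\eta|<\varepsilon\}$ has a component which meets $U$ and contains a tail of $\zeta$.
\end{definition}

\begin{lemma}\label{lem:absorbing}
Almost surely, almost every walk is absorbing.
\end{lemma}

\begin{proof}
Whether a walk is absorbing depends only on the walk, on $f$ and on $\xi_-$. Since $x^+$ is independent of $(f,x^-)$, by Fubini's theorem it suffices to show that $x^+$ is almost surely absorbing.

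Let $r_i=\max_{n\geq i}|f(x_n)|$. Let $W_i$ be the component containing $x_i$ of the subgraph induced on $\{v:|f(v)|\leq r_i\}$; it contains $x_n$ for all $n\geq i$. The $W_i$ decrease with $i$. Their union is $\Gamma$ and their intersection is empty, because $r_i\to\infty$ as $i\to-\infty$ and $r_i\to0$ as $i\to+\infty$. So $\tau(v)=\max\{i:v\in W_i\}$ is a well-defined equivariant function. By Lemma~\ref{lem:count}, we may assume that it is finite-to-one on $Z$.

Let $U$ be as in the definition, so that $U\cap Z$ is infinite. For all sufficiently negative $i$, we have $|f|\leq r_i$ on $U$ and $U$ meets $W_i$, whence $U\subset W_i$. Thus $\tau$ is bounded below on $U\cap Z$, and so it is unbounded above. This means that $U$ meets every $W_i$. It remains to take $i$ with $r_i<\varepsilon$.
\end{proof}

Two pairs of points on a circle, all four distinct, are \emph{linked} if each pair separates the other.

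\begin{proposition}\label{prop:cuts}
Almost surely, for almost every pair of walks $\zeta,\chi$, the pair $\{\xi_f(\zeta),\xi_f(\chi)\}$ is linked with $\{\xi_-,\xi_+\}$ if and only if $\{\xi_{f'}(\zeta),\xi_{f'}(\chi)\}$ is linked with $\{\xi'_-,\xi'_+\}$.
\end{proposition}

\begin{proof}
Give each vertex $v\notin Z'$ one of two colours, according to the side of $\ell'$ on which $f'(v)$ lies. Every connected subgraph which avoids $Z'$ is monochromatic. By Lemma~\ref{lem:boundary}, almost every walk $\zeta$ has $\xi_{f'}(\zeta)\neq\xi'_\pm$. Such a walk is eventually of one colour, which we call its colour.

Let $J$ be one of the two components of $\R\setminus\{0\}$. We will show that almost all walks with $\xi_f(\zeta)\in J$ have the same colour. This gives the `if' direction, and the other direction follows by symmetry.

For each $J$ and each colour, consider the support in $J$ of the measure
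\[
I\mapsto\bbP_o\big(\xi_f(\zeta)\in I\text{ and $\zeta$ has this colour}\big).
\]
These four supports do not depend on the starting vertex $o$. Take the infimum and the supremum of $T$ on each non-empty support, and keep those values which are finite. We obtain a random set of at most eight integers whose law is invariant under translation. Such a set is almost surely empty. So each non-empty support accumulates at both $0$ and $\infty$.

Suppose that both colours have non-empty support in, say, $J=(0,\infty)$. By the previous paragraph and Lemma~\ref{lem:absorbing}, there are absorbing walks $\zeta^1,\zeta^2,\zeta^3$ with limits $0<\eta_1<\eta_2<\eta_3$ under $f$, such that the colour of $\zeta^2$ is opposite to that of $\zeta^1$ and $\zeta^3$. By \eqref{eq:annulus}, there is $\varepsilon\in(0,\eta_1/2)$ such that $f(Z')$ misses the larger of the two rectangles
\[
P=(\eta_1,\eta_3)\times(0,\varepsilon)\subset P^+=(\eta_1/2,2\eta_3)\times(0,\varepsilon).
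\]

Let $U$ be the component of the subgraph induced on $f^{-1}(P)$ which contains a tail of $\zeta^2$. It is infinite and monochromatic. Its complement contains a tail of $\zeta^1$, so is also infinite. As $\Gamma$ is one-ended, infinitely many vertices of $U$ have a neighbour outside $f^{-1}(P)$. Each of these is mapped within distance $\kappa$ of the top, the left side or the right side of $P$. The top is compact in $\bbH^2$, so it accounts for finitely many. Hence, for $i=1$ or $i=3$, infinitely many vertices of $U$ are mapped within distance $\kappa$ of the vertical line over $\eta_i$.

Since $\zeta^i$ is absorbing, $U$ is joined to a tail of $\zeta^i$ inside $f^{-1}(P^+)$. This set avoids $Z'$, so $\zeta^2$ and $\zeta^i$ have the same colour, which is a contradiction.
\end{proof}

\subsection{An invariant linking relation}

For $f\in\cM$, let $\Sigma_f$ be the set of quadruples of walks $(\zeta^1,\ldots,\zeta^4)$ such that $\{\xi_f(\zeta^1),\xi_f(\zeta^2)\}$ is linked with $\{\xi_f(\zeta^3),\xi_f(\zeta^4)\}$. We regard these sets up to null sets. Recall that the linking relation on a finite subset of a circle determines its cyclic order up to reversal.

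\begin{proposition}\label{prop:invariant}
There is $f\in\cM$ such that $g\Sigma_f=\Sigma_f$ for all $g\in G$.
\end{proposition}

\begin{proof}
We first show that $\Sigma_f=\Sigma_{f'}$ for $(\nu\times\nu)$-almost every $(f,f')$.

In the amenable case, $x^+$ is independent of $(f,f',x^-)$. Condition on this triple, and regard $\partial\bbH^2\setminus\{\xi_-\}$ and $\partial\bbH^2\setminus\{\xi'_-\}$ as lines. Proposition~\ref{prop:cuts} says that, for almost every triple of walks, the first lands between the other two under $f$ if and only if it does so under $f'$. So the two linear orders on almost every quadruple agree up to reversal, and $\Sigma_f=\Sigma_{f'}$.

In the symmetric case, let $(f_i,\zeta^i)$, for $1\leq i\leq6$, be independent copies of $(f',x^+)$. For each $i$, the six points $\xi_{f_i}(\zeta^j)$ almost surely exist and are distinct. Say that $f_i$ \emph{sees} $jk|lm$ if $(\zeta^j,\zeta^k,\zeta^l,\zeta^m)\in\Sigma_{f_i}$. Each $f_i$ sees exactly one of the three pairings of any four indices. By Lemma~\ref{lem:process}(2) and Proposition~\ref{prop:cuts}, almost surely
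\begin{equation}\label{eq:sees}
f_i\text{ sees }ij|kl\iff f_j\text{ sees }ij|kl\qquad\text{for all distinct }i,j,k,l.
\end{equation}
Suppose that $f_i$, and hence $f_j$, sees $ij|kl$. If $f_k$ saw $ik|jl$, then by \eqref{eq:sees} so would $f_i$. If $f_k$ saw $jk|il$, then so would $f_j$. Thus $f_k$ sees $ij|kl$, and similarly so does $f_l$.

In particular, $f_1$ and $f_2$ see the same pairing of every quadruple $\{1,2,k,l\}$. This pairing records whether the points with indices $k$ and $l$ lie on the same arc between the points with indices $1$ and $2$, and if so in which order. These data determine the cyclic order of all six points up to reversal. So $f_1$ and $f_2$ see the same pairing of $\{3,4,5,6\}$. The walks $\zeta^3,\ldots,\zeta^6$ are independent of $(f_1,f_2)$, so $\Sigma_{f_1}=\Sigma_{f_2}$ almost surely.

In either case, there is a set $\Sigma$ such that $\Sigma_f=\Sigma$ for $\nu$-almost every $f$. Let $g\in A$, and let $\nu g$ be the image of $\nu$ under $f\mapsto f\circ g$. Stationarity implies that $\nu$ is $K$-invariant, and then that $\nu\geq\mu(Kg)\,\nu g$. Since $\mu(Kg)>0$, almost every $f$ satisfies
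\[
\Sigma=\Sigma_{f\circ g}=g^{-1}\Sigma_f=g^{-1}\Sigma.
\]
As $A$ generates $G$, the proposition follows.
\end{proof}

\subsection{The action on the circle}

\begin{proof}[Proof of Theorem~\ref{thm:upgrade}]
Fix a map $f$ as in Proposition~\ref{prop:invariant}. The measures $m_x$ of Lemma~\ref{lem:boundary} have no atoms and all have the same null sets. The distribution function of $m_o$ is a continuous monotone map $q\colon\partial\bbH^2\to\bbT=\R/\Z$ of degree one. Put $\beta=q\circ\xi_f$ and $\lambda_x=q_*m_x$. Then $\lambda_o$ is Lebesgue measure, and every $\lambda_x$ is equivalent to it.

\begin{claim}
For each $g\in G$ there is a unique homeomorphism $\alpha(g)$ of $\bbT$ such that $\beta(g\zeta)=\alpha(g)\beta(\zeta)$ for almost every walk $\zeta$.
\end{claim}

\begin{proof}
The maps $\beta$ and $\beta'=\beta\circ g$ induce the same linking relation on almost every quadruple of walks. So they induce the same cyclic order, up to reversal, on almost every quintuple. By Fubini's theorem we may fix the first three walks of the quintuple. After composing $\beta'$ with a reflection if necessary, these three have the same orientation under $\beta$ and $\beta'$, and then no reversal occurs.

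Cut the two circles at the images of the first walk. Then $\beta$ and $\beta'$ become random variables in $[0,1]$ which order almost every pair of walks in the same way. Their distribution functions $F$ and $F'$ under $\bbP_o$ are homeomorphisms of $[0,1]$, and $F(\beta)=F'(\beta')$ almost surely. This gives existence. Uniqueness holds because $\lambda_o$ has full support.
\end{proof}

By uniqueness, $\alpha$ is a homomorphism. It satisfies $\alpha(g)_*\lambda_x=\lambda_{gx}$.

Suppose that $g_i\in G$ and $\dist(o,g_io)\to\infty$. Since $f$ is regular, we may pass to a subsequence along which $f(g_io)\to\xi\in\partial\bbH^2$. By Lemma~\ref{lem:boundary},
\begin{equation}\label{eq:dirac}
\alpha(g_i)_*\lambda_o=\lambda_{g_io}\to\delta_{q(\xi)}.
\end{equation}
Choose arcs $I_i$ shrinking to $q(\xi)$ with $\lambda_{g_io}(I_i)\to1$. The arcs $\alpha(g_i)^{-1}(\bbT\setminus I_i)$ have length tending to zero, so along a further subsequence they converge to a point. Away from this point, $\alpha(g_i)\to q(\xi)$ locally uniformly.

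By \eqref{eq:dirac}, only finitely many vertices $y$ have $\lambda_y=\lambda_o$. This has two consequences. Firstly, the normal subgroup $D=\ker\alpha$ has finite orbits, all of the same diameter. So the quotient graph $D\backslash\Gamma$ is quasi-isometric to $\Gamma$.

Secondly, $\alpha(K)$ is finite. Indeed, it preserves Lebesgue measure, so it lies in $O(2)$. Choose $y$ with $\lambda_y\neq\lambda_o$. The stabiliser of $\lambda_y$ in $O(2)$ is closed and does not contain all rotations, so it is finite. The stabiliser of $y$ in $K$ has finite index, and $\alpha$ maps it into this finite group.

Thus $\alpha(G)=G/D$ acts on $D\backslash\Gamma$ transitively and with finite stabilisers. So it is finitely generated and quasi-isometric to $\Gamma$, and in particular one-ended. If the elements $\alpha(g_i)$ are distinct then $\dist(o,g_io)\to\infty$, so we have shown that $\alpha(G)$ is a convergence group. By Theorem~\ref{thm:conv} and the remark after it, $\alpha(G)$ is quasi-isometric to $\bbH^2$.
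\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-ended}]
After a quasi-isometry, we may assume that the graph is vertex-transitive \cite[Prop.~5.1]{Woe94}. Now combine Theorems~\ref{thm:mms} and~\ref{thm:upgrade}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accessible}]
If the graph is quasi-isometric to a planar graph, then it is almost planar by \cite{BS96,EG24} and accessible by Theorem~\ref{thm:mac}(1). Conversely, suppose that it is almost planar and accessible, and take the decomposition given by Theorem~\ref{thm:decomp}. The parts are subgraphs, so they are almost planar. By Theorem~\ref{thm:one-ended}, each infinite part is quasi-isometric to $\R^2$ or $\bbH^2$. Theorem~\ref{thm:mac}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
A virtually planar group is virtually torsion-free, so its finite subgroups have bounded order. Conversely, a finitely generated group whose finite subgroups have bounded order is accessible by a theorem of Linnell \cite{Lin83}, and hence so are its Cayley graphs \cite[Thm.~1.1]{TW93}. If the group is almost planar, then it is virtually planar by Theorems~\ref{thm:accessible} and~\ref{thm:mac}(3).
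\end{proof}

\end{document}
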